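\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{deff}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\md}{\mathrm d}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pf}{\noindent{\bf Proof.}~}
\title[Singular Riemannian foliations and basic mean curvature]{Singular Riemannian foliations, gauge constraints,\\ and metrics with basic mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A metric is compatible with a singular foliation if its geodesic flow preserves the covectors annihilating the leaves. The corresponding condition on its Laplacian, to preserve the functions that are locally constant along the leaves, is stronger: it says that the mean curvature of the leaves is basic. D.~Dom\'inguez showed that, for a regular Riemannian foliation of a compact manifold, this can always be achieved by a change of the metric.

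We prove the same for every singular Riemannian foliation of a complete manifold, with no assumption on the singularities or on the closedness of the leaves. The transverse metric is changed only near the singular leaves, and by an arbitrarily small amount. The proof starts from the compatibility equation of A.~Kotov and T.~Strobl, read as a linear condition on the inverse metric.

\medskip
\noindent Keywords: singular Riemannian foliations, tenseness, mean curvature, Killing Lie algebroids, constrained systems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Singular Riemannian foliations were introduced by Molino \cite{Molino} as a common framework for Riemannian submersions and isometric group actions. Such a foliation is a partition $\cF$ of a Riemannian manifold $(M,g)$ into connected, injectively immersed submanifolds, the leaves, subject to two conditions. The smooth vector fields tangent to the leaves span all their tangent spaces, and a geodesic perpendicular to one leaf is perpendicular to every leaf it meets. Isoparametric families and the leaf closures of regular Riemannian foliations are further examples.

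For the orbits of an isometric action one has more: the Laplacian maps invariant functions to invariant functions. For a general $\cF$, and a function $f$ that is locally constant along the leaves, one finds on the regular part
\begin{equation}\label{one}
\Delta f=\bar\Delta f-\kappa(\nabla f)\,.
\end{equation}
Here $\bar\Delta$ is the Laplacian of a local quotient and $\kappa$ is the mean curvature form of the leaves. So $\Delta$ preserves such functions precisely if $\kappa$ is basic, in which case the metric is called \emph{tense}. This property replaces the group in much of the analysis on foliations. It is the hypothesis under which averaging over the leaves commutes with $\Delta$ \cite{LR}, and under which the mean curvature flow moves leaves to leaves \cite{AR16}. The purpose of this paper is to decide whether every singular Riemannian foliation admits a tense metric.

For regular foliations of compact manifolds, where the notion goes back to Kamber and Tondeur \cite{KT}, the positive answer is the tenseness theorem of Dom\'inguez \cite{Dom}. Regular foliations of non-compact manifolds are treated by Nozawa and Royo Prieto \cite{NR} for one-dimensional leaves, and in a preprint of Nozawa \cite{Noz} for leaves of any dimension. In the presence of singular leaves, the results known to us concern special situations. Besides isometric actions, these are round spheres and Euclidean spaces \cite{AR15}, the case of codimension one \cite{QT}, and linear models around a closed leaf \cite{ACCI}. For a general singular Riemannian foliation of a compact manifold, Royo Prieto, Saralegi-Aranguren and Wolak \cite{RSW} obtain a tense metric on the regular stratum. Their metric is not required to extend over the singular leaves.

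We show that the answer is positive in general. Every singular Riemannian foliation of a complete manifold admits a tense metric that is smooth on the whole manifold, and the mean curvature form is then basic on all strata at once. The leaves need not be closed, nor the singularities be modelled on group actions. The precise statement is Theorem~\ref{main}.

Our starting point is the compatibility between a metric and a Lie algebroid with connection that Kotov and Strobl \cite{KS} extracted from gauge theories; it is recalled in {\bf Sec.~\ref{motivation}}. Their equation makes the gauge constraints persist along geodesics. It is linear in the \emph{inverse} metric, and it is insensitive to terms having one leg along the leaves. In {\bf Sec.~\ref{compatible}} we carry these features over to arbitrary singular Riemannian foliations. Once the volume density is treated as an independent unknown, tenseness becomes linear in the inverse metric as well, and the terms along the leaves serve to solve it.

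The case of relatively compact leaves needs two further ingredients. In {\bf Sec.~\ref{regular}} we strengthen the theorem of Dom\'inguez to an extension theorem, using a smoothing operator of Sarkaria \cite{Sar}. In {\bf Sec.~\ref{strata}} we spread a tense metric from a stratum to a tube around it by means of a connection, and we show that all tense metrics have essentially the volume density of this model. These steps are combined in {\bf Sec.~\ref{bounded}} by an induction over the strata. For unbounded leaves a different argument applies, given in {\bf Sec.~\ref{unbounded}}.

\section{Motivation via a gauged particle}\label{motivation}

Let $A\to M$ be a Lie algebroid with anchor $\rho$ and a connection $\nabla$. In a local frame $e_a$, write $\rho_a=\rho(e_a)$ and $\nabla e_a=\omega_a^b e_b$. Kotov and Strobl call $(A,\nabla,g)$ a Killing Lie algebroid if $\cL_{\rho_a}g=\omega_a^b\vee\iota_{\rho_b}g$, where $u\vee v=u\otimes v+v\otimes u$. In terms of the inverse metric this reads
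\begin{equation}\label{KS}
\cL_{\rho_a}\,g^{-1}=-(\omega_a^b)^\sharp\vee\rho_b\,.
\end{equation}
It is the condition under which the motion of a particle on $M$ can be gauged along the orbits. The momenta $\langle\alpha,\rho_a\rangle$, $\alpha\in T^*M$, then obey a homogeneous linear differential equation along each geodesic. If they vanish initially, they vanish for all times, and this is why the orbits form a singular Riemannian foliation \cite{KS}. For the Hamiltonian point of view see also \cite{IS,NS}.

The existence of a connection satisfying Eq.~\eqref{KS} is a linear condition on $g^{-1}$, and every tensor of the form $\rho_a\vee Y^a$ fulfils it. Hence the substitution
\begin{equation}\label{shift}
g^{-1}\;\longmapsto\;g^{-1}+\rho_a\vee Y^a
\end{equation}
preserves compatibility. It does not change the energy on the constraint surface either.

In the quantum theory, the constraints require wave functions to be constant along the leaves, and one wants $\Delta$ to respect this. Eq.~\eqref{KS} does not guarantee it. Consider the distance circles around a point of a surface, with $g=\md r^2+J(r,\theta)^2\md\theta^2$ in geodesic polar coordinates. Then
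\[
\Delta f(r)=f''+(\partial_r\log J)\,f'\,.
\]
On the punctured disc, $g$ is tense if and only if $J=a(r)b(\theta)$. At the centre one has $J/r\to1$, which forces $b$ to be constant. So a singular leaf imposes conditions on the volume density that are invisible on the regular stratum; the general form of this is Lemma~\ref{restriction}. On the other hand, the substitution \eqref{shift} does change the action of $\Delta$ on constrained wave functions. This is the freedom that we will use.

\section{Compatible metrics and Laplacians}\label{compatible}

From now on $\cF$ is a singular Riemannian foliation of a complete connected manifold $(M,g)$. Vector fields tangent to the leaves are called \emph{vertical}. Two points lie in the same leaf if and only if they are related by finitely many flows of compactly supported vertical fields. A set is \emph{saturated} if it is a union of leaves; its closure and its interior are then saturated too. The constraint set
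\[
N=\{\alpha\in T^*M \mid \alpha \text{ annihilates the tangent space of the leaf}\}
\]
is closed. A smooth function $f$ on an open subset of $M$ is \emph{basic} if $\md f$ takes values in $N$.

We use the following known facts. The union $\Sigma_k$ of the $k$-dimensional leaves is an embedded submanifold, called a stratum. The set $\Sigma_{\le k}$ is closed, and the top stratum $M_\reg$ is open and dense \cite[Ch.~6]{Molino}. The leaf closures are embedded submanifolds and again form a singular Riemannian foliation \cite{Molino,AR17}.

We do not assume that $\cF$ comes from a Killing Lie algebroid, and retain from Eq.~\eqref{KS} only the conservation law. For a vector field $Y$ and a symmetric bivector field $\gamma$, define functions on $T^*M$ by $\hat Y(\alpha)=\alpha(Y)$ and $\hat\gamma(\alpha)=\frac12\gamma(\alpha,\alpha)$. Let $X_u$ be the Hamiltonian vector field of a function $u$, and $\tau\colon T^*M\to M$ the projection.

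\begin{deff}
A smooth function $u$ on an open subset of $T^*M$ is \emph{first class} if the local flow of $X_u$ preserves $N$. We call $\gamma$ \emph{compatible} if $\hat\gamma$ is first class, and $Y$ \emph{foliate} if $\hat Y$ is first class. A metric is compatible if its inverse is.
\end{deff}

Thus a metric is compatible if and only if $\cF$ is Riemannian for it; for regular foliations such metrics are also called bundle-like. A vector field is foliate if and only if its local flow preserves the tangent spaces of the leaves. It then maps basic functions to basic functions.

\begin{lemma}\label{firstclass}
The first class functions form a Poisson algebra, closed under $C^\infty$-limits. It contains $u\,\hat\xi$ for every smooth $u$ and every vertical $\xi$. A function pulled back from $M$ is first class if and only if it is basic.
\end{lemma}

\pf We use a theorem of Bony \cite{Bony}. The flow of a smooth vector field $X$ preserves a closed set $N$ if and only if $\md w(X(z))=0$ whenever $w$ is smooth and $w|_N$ has a local maximum at $z$. This is a linear condition on $X(z)$ at each $z\in N$. So the fields preserving $N$ form a module over the smooth functions, which is closed under limits and contains the fields vanishing on $N$. The module is invariant under the flows of its elements, hence closed under brackets. Together with $X_{uv}=uX_v+vX_u$, this gives the first claim.

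The flow of $X_{\hat\xi}$ is the cotangent lift of the flow of $\xi$, and $\hat\xi|_N=0$. This gives the second claim. The last one holds because the flow of $X_{\tau^*f}$ translates the fibres by multiples of $\md f$. $\square$

In particular, if $\gamma$ is compatible and $f,f'$ are basic, then $\gamma(\md f)$ is foliate and $\gamma(\md f,\md f')$ is basic.

The next two lemmas are versions of equifocality \cite{AT,LT} and of Molino's homothety lemma \cite{Molino}. We include short proofs of the statements that we need.

\begin{lemma}\label{slide}
Let $\gamma$ be compatible, possibly degenerate, and let $\Psi_t$ be the flow of $X_{\hat\gamma}$. Let $\xi$ be vertical and $\alpha(s)$ an integral curve of $X_{\hat\xi}$ in $N$. Then $\hat\gamma(\alpha(s))$ is constant. For each $t$ for which it is defined, the curve $c(s)=\tau\Psi_t\,\alpha(s)$ runs in a single leaf. If this leaf is regular and $\dot\alpha(0)\ne0$, then $\dot c(0)\neq0$.
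\end{lemma}

For a basic function $f$, this applies to the values of $\md f$ along an integral curve of $\xi$.

\pf On $N$ we have $X_{\hat\xi}\hat\gamma=-X_{\hat\gamma}\hat\xi=0$. The curve $\Psi_t\,\alpha(s)$ is an integral curve of $X_G$, where $G=\hat\xi\circ\Psi_{-t}$ vanishes on $N$. So $\dot c$, which is the fibre derivative of $G$, annihilates the vector space $N_{c(s)}$. This means that $c$ is tangent to the leaves. Locally, the squared $g$-distance from a small piece of a leaf is basic, since its gradient lines are perpendicular geodesics. Hence $c$ cannot leave the leaf.

Near a regular point, $N$ is cut out transversally by $\hat\xi_1,\dots,\hat\xi_l$, where the $\xi_i$ are a frame of vertical fields. So on $N$ the vector $X_G$ is a combination of the $X_{\hat\xi_i}$, and $\md\tau$ is injective on their span. $\square$

\begin{lemma}\label{tubes}\mbox{}
\begin{enumerate}
\item The distance from a closed saturated set is constant on leaves. So either all leaves are relatively compact or none is, and saturated open sets are unions of leaf closures.
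\item Every cover of a saturated open set by saturated open sets has a subordinate basic partition of unity.
\item Let $p\colon E\to\Sigma_k$ be the normal bundle, $r$ its norm and $m_\lambda$ the multiplication by $\lambda\ge0$. The exponential map identifies a fibrewise star-shaped neighbourhood of the zero section with a saturated open set $T\subset M\setminus\Sigma_{<k}$. On $T$ the function $r^2$ is basic, and $m_\lambda$, where defined, maps leafwise curves to leafwise curves.
\end{enumerate}
\end{lemma}

\pf A shortest geodesic from $x$ to a closed saturated set $A$ is perpendicular to the leaf at its end. So its initial covector lies in $N$. Lemma~\ref{slide} gives $d(\varphi(x),A)\le d(x,A)$ for every vertical flow $\varphi$, and (1) follows.

Now let $(\Sigma,A)$ be either $(\Sigma_k,\Sigma_{\le k})$ or $(\bar L,\bar L)$ for a leaf $L$. For $x\in\Sigma$, let $\delta_0(x)$ be the supremum of those $t\le1$ for which $d(\exp v,A)=|v|$ for all normal vectors $v$ at $x$ with $|v|\le t$. This function is locally bounded away from zero. It is constant on leaves by (1) and Lemma~\ref{slide}, because vertical flows preserve $\Sigma$ and its conormal bundle. For every continuous $\delta$ with $0<\delta<\delta_0$, the normal exponential map is an open embedding of $\{|v|<\delta\}$.

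In $\bar L$ all leaves are dense, so there $\delta$ can be taken constant. Cut-off functions of $d(\cdot,\bar L)$ are therefore smooth and basic. The leaf closures form a locally compact separable metric space, and we obtain (2).

On $\Sigma_k$ we can now take $\delta$ basic; let $T$ be the image of $\{|v|<\delta\}$. There $r=d(\cdot,A)$ and $m_\lambda(y)=\exp_y\big((\lambda-1)\nabla r^2/2\big)$, so the claims on $r^2$ and $m_\lambda$ follow from (1) and Lemma~\ref{slide}. As $p=m_0$, a leafwise curve in $T$ stays in the image of a sphere bundle over one leaf closure. This subset of $T$ is closed in $M$, so $T$ is saturated. $\square$

For a positive density $\mu$, put $\Delta_{\gamma,\mu}f=\dv_\mu\gamma(\md f)$. The Laplacian of $g$ is $\Delta_{g^{-1},\vol_g}$.

\begin{deff}
A pair $(\gamma,\mu)$ is \emph{tense} on an open set $U$ if $\gamma$ is compatible and $\Delta_{\gamma,\mu}f$ is basic for every basic function $f$ on an open subset of $U$. A metric $g$ is tense if $(g^{-1},\vol_g)$ is.
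\end{deff}

By continuity, it suffices to test the condition on $f$ inside $M_\reg$. So, by Eq.~\eqref{one}, a compatible metric is tense if and only if the regular leaves have basic mean curvature form.

\begin{lemma}\label{linear}\mbox{}
\begin{enumerate}
\item Let $(\gamma_0,\mu)$ and $(\gamma_1,\mu)$ be tense, and let $\phi_0$, $\phi_1$ and $w>0$ be basic. Then $(\phi_0\gamma_0+\phi_1\gamma_1,w\mu)$ is tense.
\item Let $\gamma$ be compatible and positive definite on $M$. Let $\mu$ be a positive density that equals the volume density of the metric $\gamma^{-1}$ near $\Sigma_0$. Then there is a compatible metric $g'$ with $\vol_{g'}=\mu$ and $g'^{-1}(\alpha)=\gamma(\alpha)$ for all $\alpha\in N$. It is tense wherever $(\gamma,\mu)$ is.
\end{enumerate}
\end{lemma}

\pf The first part follows from
\[
\Delta_{\phi\gamma,w\mu}f=\phi\,\Delta_{\gamma,\mu}f+\gamma(\md\phi,\md f)+\phi\,\gamma(\md\log w,\md f)\,.
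\]
For the second, choose on $M\setminus\Sigma_0$ a locally finite family of vertical fields $\xi_a$ without common zero, and put $\Xi=\sum\xi_a\otimes\xi_a$. At each point,
\[
\det(\gamma+t\,\Xi)/\det\gamma=\prod(1+t\lambda_i)\,,
\]
where the $\lambda_i\ge0$ are not all zero. On the interval where $\gamma+t\,\Xi$ is positive definite, this function of $t$ has positive derivative and takes every positive value. So there is a unique smooth function $t$ for which $g'^{-1}=\gamma+t\,\Xi$ defines a metric with volume density $\mu$. It vanishes near $\Sigma_0$, and $g'$ is compatible by Lemma~\ref{firstclass}. $\square$

We call the restriction of the quadratic form $g^{-1}$ to $N$ the \emph{transverse metric} of $g$. Two transverse metrics are \emph{$\epsilon$-close} if their ratio lies between $e^{-\epsilon}$ and $e^{\epsilon}$.

\begin{theorem}\label{main}
Let $\cF$ be a singular Riemannian foliation of a complete connected manifold $(M,g)$. Let $V$ be a saturated open neighbourhood of the singular leaves, and let $\epsilon>0$. Then $M$ carries a smooth tense metric $g'$ whose transverse metric is $\epsilon$-close to that of $g$, and equal to it outside $V$.

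On every stratum, with the metric induced by $g'$, the mean curvature form of the leaves is basic. If the leaves are relatively compact, in particular if $M$ is compact, then $g'$ is complete and these forms are closed.
\end{theorem}

The proof occupies the remaining sections. We first note one consequence.

\begin{cor}
A singular Riemannian foliation of a compact connected manifold admits a compatible metric for which the leaf closures are exactly the common level sets of a family of eigenfunctions of the Laplacian.
\end{cor}

\pf The Laplacian of $g'$ preserves the smooth functions that are constant on the leaf closures. So the foliation by the closures has basic mean curvature. For a foliation with compact leaves and basic mean curvature, averaging over the leaves preserves smoothness and commutes with the Laplacian \cite{LR}. Hence all terms in the eigenfunction expansion of a basic function on $M$ are basic. The expansion converges uniformly, and basic functions separate the leaf closures by Lemma~\ref{tubes}. $\square$

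\section{Foliations with leaves of constant dimension}\label{regular}

In this section $\cF$ is a regular foliation of codimension $q$ on a manifold $\Sigma$, with normal bundle $Q$. We write $\bar X$ for the class in $Q$ of a vector $X$. If $g$ is bundle-like and $X$ is a local foliate field orthogonal to the leaves, then
\begin{equation}\label{div}
\dv_{\vol_g}X=\overline{\dv}\,\bar X-\kappa(X)\,,
\end{equation}
where $\overline{\dv}$ is the divergence on a local quotient.

Given a positive density $\mu$ and a complement $H$ of $T\cF$, we call $(\mu,H)$ \emph{tense} if every local foliate section of $H$ has basic $\mu$-divergence. By Eq.~\eqref{div}, $g$ is tense if and only if $(\vol_g,T\cF^\perp)$ is. This condition does not involve the transverse metric.

\begin{proposition}\label{extension}
Assume that $\cF$ has relatively compact leaves and admits a complete bundle-like metric. Let $g$ be any bundle-like metric that is tense on a saturated open set $U$, and let $C\subset U$ be saturated and closed in $\Sigma$. Then $\Sigma$ carries a tense metric $h$ that has the same transverse metric as $g$ and equals $g$ at all points of $C$.
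\end{proposition}

For compact $\Sigma$ and $C=\emptyset$ this is the theorem of Dom\'inguez \cite{Dom}, which we will use. To glue the metrics that it provides, we need a uniqueness statement with parameters.

Recall that vector densities have a natural divergence, $\dv(X\otimes\mu)=\cL_X\mu$. We call a density \emph{leafwise exact} if it is the divergence of a vertical vector density. The relevance of such terms for the mean curvature is due to Haefliger \cite{Hae}. The operator $S$ below is Sarkaria's \cite{Sar}; see also \cite{Masa}.

\begin{lemma}\label{unique}
Let $F$ be a compact connected manifold with a regular foliation, and let $Y_1,\dots,Y_n$ be foliate fields spanning $TF$. Let $\nu$ be a smooth density with $\int_F\nu=0$ and $\cL_{Y_j}\nu=\dv W_j$ for vertical vector densities $W_j$. Then $\nu=\dv W$, where $W$ is vertical and is obtained from $(W_1,\dots,W_n)$ by a fixed linear operator, continuous in the $C^\infty$-topology.
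\end{lemma}

\pf Let $\Phi_t$ be the time-one flow of $\sum t_jY_j$. Choose a bump function $\psi\geq 0$ on $\mathbb R^n$ with $\psi(0)>0$ and integral one. Take its support so small that, for every $x$, the map $t\mapsto\Phi_t(x)$ is a submersion there. The operator
\[
S=\int\psi(t)\,\Phi_t^*\,\md t
\]
acts on densities and on vertical vector densities, and it commutes with $\dv$. By the submersion property it has a smooth kernel on both spaces. On densities it preserves the integral, and its kernel is non-negative and positive near the diagonal.

We claim that $1-S$ is injective on densities of integral zero. If $S\eta=\eta$, then $S\eta_+\ge\eta_+$ for the positive part $\eta_+$. Both sides have the same integral, so they are equal. By the positivity of the kernel, the open set $\{\eta>0\}$ is then closed. If $\int\eta=0$, this set is empty and $\eta=0$.

Differentiating $\Phi_{st}^*\nu$ with respect to $s$ gives $(1-S)\nu=\dv W'$, where
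\[
W'=-\int\psi(t)\int_0^1\Phi_{st}^*\Big(\sum t_jW_j\Big)\md s\,\md t\,.
\]
The operator $S$ is compact on continuous vertical vector densities. By Riesz--Schauder theory, this space splits into a finite-dimensional part, on which $(1-S)^l=0$ for some $l$, and a closed invariant complement, on which $1-S$ is invertible. Let $\Pi$ be the projection onto the first part, which consists of smooth sections. Let $G$ be zero on the first part and the inverse of $1-S$ on the second. The identity $G=1-\Pi+SG$ shows that $G$ acts continuously on smooth sections.

Put $W=GW'$. Then $\eta=\nu-\dv W$ has integral zero, and $(1-S)\eta=\dv\Pi W'$. Hence $(1-S)^{l+1}\eta=0$, and the claim gives $\eta=0$. $\square$

\noindent{\bf Proof} (of Proposition \ref{extension}){\bf.} We may assume that $\Sigma$ is connected and that the leaves have positive dimension.

\emph{Step 1: the frame bundle.} Let $P\to\Sigma$ be the bundle of orthonormal frames of $Q$ for a complete bundle-like metric. It carries the lifted foliation, whose normal bundle we denote by $Q_P$. Molino's structure theorem \cite[Ch.~4, 5]{Molino} states the following. There are foliate fields $X_1,\dots,X_m$ on $P$ whose classes form a frame of $Q_P$. The leaf closures are the fibres of an $O(q)$-equivariant fibration $\pi\colon P\to B$. Over small open sets $O\subset B$, the foliation is the product of a transversally parallelizable foliation with dense leaves on the fibre $F$ and the foliation of $O$ by points.

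In our case $F$ is compact. Basic functions on a set $\pi^{-1}(O)$ are pulled back from $O$, and foliate fields on it project to $O$.

Let $\mu_0$ be the product of $\vol_g$ with the Haar density, and let $H_0$ be the preimage of $T\cF^\perp$. Over $U$ the pair $(\mu_0,H_0)$ is tense, as one sees by trivializing $P$ with a local foliate orthonormal frame. Put $\beta=\pi_*\mu_0$. This is a positive $O(q)$-invariant density on $B$.

\emph{Step 2: a linear equation.} We encode a pair $(\mu,H)$ on $P$ by $\mu$ and the bundle map
\[
\sigma(\bar X)=X_H\otimes\mu\,,
\]
where $X_H\in H$ represents $\bar X\in Q_P$. The maps obtained in this way are exactly those for which $\sigma(\bar X)-X\otimes\mu$ is always vertical.

By a \emph{solution} over an open set $O\subset B$ we mean a tense pair on $\pi^{-1}(O)$ with $\pi_*\mu=\beta$. Let $X$ be foliate on $\pi^{-1}(O)$. For a solution we have $\dv\sigma(\bar X)=(\pi^*a)\,\mu$ for some function $a$. Integrating by parts against $\pi^*u$, with $u\in C_c^\infty(O)$, gives $\int ua\,\beta=-\int(\pi_*X)u\;\beta$. Therefore
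\begin{equation}\label{lin}
\dv\sigma(\bar X)=c(X)\,\mu\,,\qquad c(X):=\pi^*\dv_\beta(\pi_*X)\,.
\end{equation}
Conversely, Eq.~\eqref{lin} for $X_1,\dots,X_m$ implies tenseness. Indeed, modulo vertical fields, every local foliate field is a combination of the $X_i$ with basic coefficients. So the solutions $(\mu,\sigma)$ form a convex set.

Solutions exist over every product chart: take a tense pair on $F$ of total volume one, given by the theorem of Dom\'inguez, and multiply it by $(\beta,TO)$.

Let $(\mu,\sigma)$ and $(\mu',\sigma')$ be two solutions on $F\times O$. A foliate field $Y$ on $F$ has $c(Y)=0$. Hence
\[
\cL_Y\mu=\dv\big(Y\otimes\mu-\sigma(\bar Y)\big)
\]
is leafwise exact, and likewise for $\mu'$. Moreover $\pi_*(\mu-\mu')=0$. We apply Lemma~\ref{unique} on each fibre. The resulting $W$ depends smoothly on the point of $O$, so $\mu-\mu'$ is leafwise exact on $F\times O$.

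\emph{Step 3: gluing.} Let $O_0$ and $C_B$ be the images in $B$ of $P|_U$ and $P|_C$. Cover $B$ by $O_0$ and by product charts $O_j$ disjoint from the closed set $C_B$. Choose solutions $(\mu_j,\sigma_j)$ over these sets, taking for $j=0$ the pair of Step~1. Let $\phi_j$ be a subordinate partition of unity, and put
\[
\mu=\sum\phi_j\mu_j\,,\qquad\sigma'=\sum\phi_j\sigma_j\,.
\]
Then $\pi_*\mu=\beta$ and
\[
\dv\sigma'(\bar X_i)-c(X_i)\,\mu=\sum_jX_i(\phi_j)\,\mu_j\,.
\]
We have $\sum_jX_i(\phi_j)=0$. So, locally over $B$, the right-hand side is a combination with basic coefficients of differences of solutions. By Step~2 it is leafwise exact, locally over $B$. It also vanishes over a neighbourhood of $C_B$.

Multiplication by basic functions commutes with the divergence of vertical vector densities. A second partition of unity on $B$ therefore writes the right-hand side as $\dv W_i$, with $W_i$ vertical and zero over $C_B$. Setting $\sigma(\bar X_i)=\sigma'(\bar X_i)-W_i$, we obtain a solution over $B$ that equals $(\mu_0,\sigma_0)$ over $C_B$. By convexity, its average over $O(q)$ is an invariant solution with the same property. We denote it again by $(\mu,\sigma)$.

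\emph{Step 4: descent.} The density $\mu$ is the product of a density $\mu_\Sigma$ on $\Sigma$ with the Haar density. Lift $\bar X\in Q$ to $\bar X^P\in Q_P$ by the transverse Levi-Civita connection, and project $\sigma(\bar X^P)/\mu$ to $\Sigma$. By invariance, this defines a splitting $Q\to T\Sigma$; let $H$ be its image.

If $X$ is a local foliate field on $\Sigma$, then $\sigma(\bar X^P)/\mu$ is foliate and invariant. Its $\mu$-divergence is basic, and it is the pull-back of the $\mu_\Sigma$-divergence of its projection. So $(\mu_\Sigma,H)$ is tense. On $C$ it equals $(\vol_g,T\cF^\perp)$.

Finally, define $h$ by declaring $H$ orthogonal to $T\cF$, keeping the transverse metric of $g$, and rescaling $g|_{T\cF}$ so that $\vol_h=\mu_\Sigma$. $\square$

\section{Connections along the strata}\label{strata}

We return to the singular foliation of $(M,g)$. Let $\Sigma$ be a singular stratum, with $E$ and $T$ as in Lemma~\ref{tubes}. We extend $\cF|_T$ to a foliation of $E$ that is invariant under all $m_\lambda$, $\lambda>0$. Lemmas~\ref{firstclass} and \ref{slide} hold on $E$, since every compact subset is mapped into $T$ by some $m_\lambda$.

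If $f$ is a local basic function on $\Sigma$, then $p^*f$ is basic, and so is $|\md p^*f|^2$. The latter function restricts to $|\md f|^2$ on $\Sigma$. Hence $g|_\Sigma$ is bundle-like.

Let $b$ be the Euclidean metric on the fibres of $E$. We write $\md v$ for its density and $\Delta^E$ for its fibrewise Laplacian, and we regard $b^{-1}$ as a degenerate bivector field on $E$. The focal point argument in the next proof adapts those of \cite[Thm.~4.1.1]{GW} and \cite{AR15}.

\begin{lemma}\label{fibre}
The tensor $b^{-1}$ is compatible, and $\Delta^E$ preserves local basic functions.
\end{lemma}

\pf We have $b^{-1}=\lim_{\lambda\to0}\lambda^2m_\lambda^*g^{-1}$, so compatibility follows from Lemma~\ref{firstclass}. The Hamiltonian flow $\Psi_t$ of $b^{-1}$ is complete, and it projects to straight lines in the fibres.

Let $f$ be basic on an open subset of the regular part, and let $R$ be a connected open piece of a leaf in this subset. Consider the fibre-preserving maps
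\[
e_t=\tau\circ\Psi_t\circ\md f\,,\qquad e_t(y)=y+t\,\nabla^Ef(y)\,.
\]
The Jacobian determinant of $e_t$ at $y$ is $\det(1+tA_y)$, where $A_y$ is the fibrewise Hessian of $f$.

Fix $t$. By Lemma~\ref{slide}, $e_t(R)$ lies in one leaf. If this leaf is singular, its dimension is less than that of $R$, and $\md e_t$ is degenerate at all points of $R$. If it is regular, the same lemma shows that $\md e_t$ is an isomorphism between the tangent spaces of the leaves. In that case $e_t$ descends, near each point of $R$, to a map between local quotients. So the rank of $\md e_t$ on the normal spaces is constant along $R$.

Consequently the set of zeros of $t\mapsto\det(1+tA_y)$ does not depend on $y\in R$. The ordered eigenvalues of the symmetric operator $A_y$ are thus continuous functions on $R$ with finitely many values. They are therefore constant, and so is their sum $\Delta^Ef$. $\square$

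Connections like the following one, built from linearized vector fields, and the associated metrics appear in \cite{MR,AIMS,ACCI}.

\begin{lemma}\label{connection}
There is a metric connection on $E$ whose horizontal lift $X\mapsto\tilde X$ takes vertical fields on $\Sigma$ to vertical fields, and local foliate fields to foliate fields.
\end{lemma}

\pf Let $Y$ be a vector field on $T$ that is tangent to $\Sigma$. Its linearization $Y^\ell=\lim_{\lambda\to0}m_\lambda^*Y$ is a linear vector field on $E$ covering $Y|_\Sigma$. If $Y$ is vertical, or foliate, or annihilates $r^2$, then $Y^\ell$ has the same property. Also $(uY)^\ell=p^*(u|_\Sigma)\,Y^\ell$ for every function $u$.

Using an ordinary partition of unity on $\Sigma$, write the identity of $T\cF|_\Sigma$ as a locally finite sum $\sum\theta^a\otimes\xi_a|_\Sigma$, with vertical fields $\xi_a$ on $M$. For a vector field $X$ on $\Sigma$, put
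\[
\tilde X=\sum p^*\big(\theta^a(X)\big)\,\xi_a^\ell\quad\text{if }X\in T\cF\,,\qquad
\tilde X=\big((p^*X^\flat)^\sharp\big)^\ell\quad\text{if }X\perp T\cF\,,
\]
where indices are moved with $g$. This assignment is $C^\infty(\Sigma)$-linear and $\tilde X$ covers $X$, so it defines a linear connection. The connection is metric: we have $\xi_ar^2=0$, and $\nabla r^2$ is tangent to the fibres of $p$.

The first kind of lift is vertical. If $X\perp T\cF$ is foliate, then locally $X^\flat=\sum a_i\,\md f_i$ with $a_i$ and $f_i$ basic. Hence $(p^*X^\flat)^\sharp=\sum p^*a_i\,\nabla p^*f_i$ is foliate, and so is its linearization. $\square$

Let $h$ be a bundle-like metric on $\Sigma$ with the same transverse metric as $g|_\Sigma$, and let $\kappa_h^\sharp$ be the mean curvature vector field of its leaves. Define a metric on $E$ by
\begin{equation}\label{model}
\tilde h^{-1}=b^{-1}+\sum_i\tilde X_i\otimes\tilde X_i\,,
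\end{equation}
where the $X_i$ form a local $h$-orthonormal frame. Its volume density is $\vol_h\otimes\md v$.

\begin{proposition}\label{modelprop}
The metric $\tilde h$ is compatible, and the operator $\Delta_{\tilde h}+\widetilde{\kappa_h^\sharp}$ preserves local basic functions. If $h$ is tense, then so is $\tilde h$. For every $\epsilon>0$, the transverse metrics of $\tilde h$ and $g$ are $\epsilon$-close on a saturated open neighbourhood of $\Sigma$ in $T$.
\end{proposition}

\pf Choose the frame so that $X_1,\dots,X_q$ are foliate and $h$-orthogonal to the leaves, and the other $X_i$ are vertical. Compatibility then follows from Lemmas~\ref{firstclass}, \ref{fibre} and \ref{connection}. Since the connection is metric, $\dv\tilde X_i=p^*\dv X_i$. For basic $f$, Eq.~\eqref{div} therefore gives
\[
\Delta_{\tilde h}f+\widetilde{\kappa_h^\sharp}f=\Delta^Ef+\sum_{i\le q}\Big(\tilde X_i\tilde X_if+p^*\big(\overline{\dv}\,\bar X_i\big)\,\tilde X_if\Big)\,,
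\]
and every term on the right is basic. If $h$ is tense, then $\kappa_h^\sharp$ and its lift are foliate, so $\Delta_{\tilde h}f$ is basic.

The two transverse metrics agree at the points of $\Sigma$. Consider the set of points of $T$ at which their ratio lies strictly between $e^{-\epsilon}$ and $e^\epsilon$. It is open because $N$ is closed, and it is saturated by the first assertion of Lemma~\ref{slide}. $\square$

In the opposite direction, every tense metric has the volume density of such a model, up to a basic factor.

\begin{lemma}\label{restriction}
Suppose that $g$ is tense on an open set $U$. Then $g|_\Sigma$ is tense on $U\cap\Sigma$. Moreover, the function $w$ defined by $\vol_g=w\cdot\vol_{g|_\Sigma}\otimes\md v$ is basic on the open set
\[
T_U=\{y\in T\mid m_\lambda(y)\in U\text{ for all }0\le\lambda\le1\}\,.
\]
\end{lemma}

\pf Let $f$ be a local basic function on $U\cap\Sigma$. The function $p^*f$ is constant on the geodesics normal to $\Sigma$. So, along $\Sigma$, its gradient is tangent to $\Sigma$ and its Hessian vanishes on the normal spaces. Thus $\Delta_\Sigma f=(\Delta p^*f)|_\Sigma$, which is basic.

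The field $\mathcal E=\nabla r^2/2$ is the Euler vector field of $E$. Hence
\[
\mathcal E\log w=\Delta(r^2/2)-\operatorname{rk}E\,,
\]
and this function is basic on $T\cap U$ and vanishes on $\Sigma$. Since $w|_\Sigma=1$, we have
\[
\log w=\int_0^1m_\lambda^*(\mathcal E\log w)\,\frac{\md\lambda}{\lambda}\,,
\]
which is basic on $T_U$. $\square$

\begin{rem}\label{local}
The first assertion uses $p$ only near a point of $\Sigma$, where Lemma~\ref{slide} shows that it maps leafwise curves to leafwise curves. So this assertion also holds for incomplete compatible metrics.
\end{rem}

\section{Foliations with relatively compact leaves}\label{bounded}

\noindent{\bf Proof} (of Theorem \ref{main} for relatively compact leaves){\bf.} Put $\epsilon'=\epsilon/(\dim M+1)$. We go through the non-empty strata $\Sigma=\Sigma_k$ in increasing order of $k$. Suppose that the current metric, again called $g$, is complete, compatible, and tense on a saturated open neighbourhood $U$ of $\Sigma_{<k}$. At the start $U=\emptyset$. We construct such a metric for $\Sigma_{\le k}$, whose transverse metric is $\epsilon'$-close to that of $g$ and equal to it outside $V$.

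\emph{Step 1: the stratum.} By Lemma~\ref{tubes}, there is a basic function $\delta$ on $M\setminus\Sigma_{<k}$ with $0<\delta\le\min(1,d(\cdot,\Sigma_{<k}))$. The metric $\delta^{-2}g$ is complete on this open set, in which $\Sigma$ is closed. So $\Sigma$ admits a complete bundle-like metric. Its leaves are relatively compact in $\Sigma$.

Choose a saturated open set $U_1$ with $\Sigma_{<k}\subset U_1$ and $\overline{U_1}\subset U$. By Lemma~\ref{restriction} and Proposition~\ref{extension}, there is a tense metric $h$ on $\Sigma$ that has the transverse metric of $g|_\Sigma$ and equals $g|_\Sigma$ on $U_1\cap\Sigma$. If $\Sigma=M_\reg$, then $h$ and $g|_{U_1}$ together define a tense metric $g'$ on $M$, and we pass to Step~3.

\emph{Step 2: the tube.} Let $\Sigma$ be singular, and let $\tilde h$ be the metric \eqref{model}. The set $\Sigma\setminus U_1$ is saturated and closed in $M$. Choose a basic function $\phi\colon M\to[0,1]$ that equals one near this set. We take its support inside $T\cap V$, and inside the neighbourhood of $\Sigma$ that Proposition~\ref{modelprop} provides for $\epsilon'$. In particular, $\phi=0$ near $\Sigma_{<k}$. Put
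\[
\gamma=(1-\phi)\,g^{-1}+\phi\,\tilde h^{-1}\,,\qquad\mu=(\vol_g)^{1-\phi}\,(\vol_{\tilde h})^{\phi}\,.
\]
Then $\gamma$ is compatible and positive definite on $M$. The pair $(\gamma,\mu)$ is tense on each of the following saturated open sets:
\begin{enumerate}
\item the interior of $\{\phi=1\}$, by Proposition~\ref{modelprop};
\item $U\setminus\operatorname{supp}\phi$, by assumption;
\item $T_U\cap p^{-1}(U_1\cap\Sigma)$.
\end{enumerate}
On the third set both $g$ and $\tilde h$ are tense, and $\vol_{\tilde h}=\vol_{g|_\Sigma}\otimes\md v$. By Lemma~\ref{restriction}, the densities $\vol_g$, $\vol_{\tilde h}$ and $\mu$ differ there by basic factors. So Lemma~\ref{linear}(1) applies.

The three sets contain $\Sigma\setminus U_1$, $\Sigma_{<k}$ and $\Sigma\cap U_1$, respectively, so they cover $\Sigma_{\le k}$. Near $\Sigma_0$ we have $\phi=1$ if $k=0$, and $\phi=0$ if $k>0$. In both cases $\mu$ is the volume density of $\gamma^{-1}$ there. Lemma~\ref{linear}(2) now gives a compatible metric $g'$ that is tense on the union of the three sets. Its transverse metric is as required.

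\emph{Step 3: completeness.} Let $u$ be the $g$-distance from a leaf closure. It is proper, $1$-Lipschitz and constant on leaves. Wherever $u$ is differentiable we have $\md u\in N$, and so $|\md u|^2_{g'}\le e^{\epsilon'}$. Thus $u$ is a proper Lipschitz function for $g'$, and $g'$ is complete. This concludes the induction.

\emph{Step 4: the mean curvature forms.} For the final metric, the mean curvature form $\kappa$ on any stratum is basic by Lemma~\ref{restriction}. It remains to see that it is closed; for compact manifolds and regular foliations this is in \cite{KT}.

Let $X_i$ be a local orthonormal frame of foliate fields orthogonal to the leaves in the stratum. Both divergences in Eq.~\eqref{div} satisfy $\dv[X,Y]=X\dv Y-Y\dv X$. It follows that $\md\kappa(X_i,X_j)=-\dv[X_i,X_j]^v$, where the superscript denotes the vertical part. The left-hand side is basic, so
\[
|\md\kappa|^2=-\dv\sum_{i<j}\md\kappa(X_i,X_j)\,[X_i,X_j]^v\,.
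\]
The vector field on the right is vertical and globally defined on the stratum. Multiplying by compactly supported basic functions and integrating, we obtain $\md\kappa=0$. $\square$

\section{Foliations with unbounded leaves}\label{unbounded}

By Lemma~\ref{tubes}, it remains to treat the case where no leaf is relatively compact, which we assume in this section. In particular $\Sigma_0=\emptyset$. The unwanted part of the Laplacian can now be moved to infinity along the leaves. We first check that this can be done in a locally finite way.

\begin{lemma}\label{escape}
For every compact set $K$ there is a compact set $K'\supset K$ with the following property: each $x\notin K'$ can be joined to arbitrarily distant points by leafwise paths that avoid $K$.
\end{lemma}

\pf Otherwise there are points $x_j\to\infty$ such that the set $D_j$ of points reached from $x_j$ by leafwise paths in $M\setminus K$ is bounded. We may assume $d(x_j,K)>2$. The leaf through $x_j$ is unbounded, so it meets $K$. Hence $x_j$ is joined to a point $y_j$ with $d(y_j,K)=2$ by a chain of integral curves of vertical fields inside $\{d(\cdot,K)\ge2\}$. After passing to a subsequence, $d(y_j,y_1)<1$ for all $j$.

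The set $\overline{D_1}$ is compact, and it is invariant under the flows of vertical fields with compact support in $M\setminus K$. A shortest geodesic from $y_j$ to $\overline{D_1}$ has length less than one. So it ends outside $K$, and is perpendicular to the leaf there.

Using Lemma~\ref{slide}, move this geodesic along the chain from $y_j$ to $x_j$. Its length stays constant. Its end point describes a leafwise path outside $K$, and thus stays in $\overline{D_1}$. Therefore $d(x_j,\overline{D_1})<1$ for all $j$, a contradiction. $\square$

\begin{lemma}\label{push}
Every vector density $\mathbf Z$ on $M$ is a countable sum $\sum_{a\geq 1}\cL_{\xi_a}\mathbf Y_a$. Here the $\xi_a$ are vertical fields, the $\mathbf Y_a$ are vector densities, and all their supports are compact and form a locally finite family.
\end{lemma}

\pf If $\varphi_s$ is the flow of a compactly supported vertical field $\xi$, then
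\begin{equation}\label{move}
\mathbf Z-(\varphi_1)_*\mathbf Z=\cL_\xi\int_0^1(\varphi_s)_*\mathbf Z\,\md s\,.
\end{equation}
Choose an exhaustion of $M$ by compact sets with $K_0=K_1=\emptyset$ and $K_{n+1}\supset K_n'$.

Suppose first that $\mathbf Z$ has compact support outside $K_{n+1}$. By Lemma~\ref{escape}, each point of the support has a neighbourhood that is moved outside $K_{n+2}$ by finitely many vertical flows, compactly supported in $M\setminus K_n$. Split $\mathbf Z$ by a finite partition of unity and apply Eq.~\eqref{move} repeatedly. This writes $\mathbf Z$ as a finite sum of terms $\cL_\xi\mathbf Y$, with $\xi$ and $\mathbf Y$ compactly supported outside $K_n$, plus a remainder with compact support outside $K_{n+2}$.

In general, write $\mathbf Z=\sum_{n\ge0}\mathbf Z_n$ with $\mathbf Z_n$ compactly supported outside $K_{n+1}$. Treat the $\mathbf Z_n$ one after the other, adding each remainder to the next term. $\square$

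\noindent{\bf Proof} (of Theorem \ref{main} for unbounded leaves){\bf.} For each singular stratum $\Sigma_k$, apply Proposition~\ref{modelprop} to $h=g|_{\Sigma_k}$. This gives a saturated open neighbourhood $T_k\subset V$ of $\Sigma_k$ on which the transverse metrics of $\tilde h$ and $g$ are $\epsilon$-close. On $T_k$ put
\[
\gamma_k=\tilde h^{-1}\,,\qquad\mathcal D_k=\Delta_{\tilde h}+\widetilde{\kappa_h^\sharp}\,.
\]
For the regular stratum, put $T_k=M_\reg$, $\gamma_k=g^{-1}$ and $\mathcal D_k=\Delta_g+\kappa^\sharp$.

Let $\phi_k$ be a basic partition of unity subordinate to the $T_k$. Then $\gamma=\sum\phi_k\gamma_k$ is compatible and positive definite, and its transverse metric is as required. The operator $\mathcal D=\sum\phi_k\mathcal D_k$ preserves local basic functions. It annihilates constants and has principal symbol $\gamma$. So, with $\mu=\vol_g$, we have $\mathcal D=\Delta_{\gamma,\mu}+Z$ for a smooth vector field $Z$.

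Apply Lemma~\ref{push} to $Z\otimes\mu$ and write $\mathbf Y_a=Y_a\otimes\mu$. This gives
\[
Z=\sum_{a}\big([\xi_a,Y_a]+(\dv_\mu\xi_a)\,Y_a\big)\,.
\]
Now we make a substitution of the form \eqref{shift}:
\[
\gamma'=\gamma+\sum_a\big(\xi_a\vee Y_a+t_a\,\xi_a\otimes\xi_a\big)\,.
\]
The constants $t_a>0$ are chosen so that $Y_a\otimes Y_a\le2^{-a-1}t_a\gamma$. The $a$-th term of the sum is bounded below by $-Y_a\otimes Y_a/t_a$, and hence $\gamma'\ge\gamma/2$. By Lemma~\ref{firstclass}, $\gamma'$ is compatible, and it has the same transverse metric as $\gamma$.

For basic $f$ we have $\xi_af=0$, and therefore
\[
\Delta_{\gamma',\mu}f=\Delta_{\gamma,\mu}f+\sum_a\dv_\mu\big((Y_af)\,\xi_a\big)=\Delta_{\gamma,\mu}f+Zf=\mathcal Df\,.
\]
So $(\gamma',\mu)$ is tense, and Lemma~\ref{linear}(2) turns it into a tense metric $g'$. The assertion on the strata follows from Remark~\ref{local}. This completes the proof of Theorem~\ref{main}. $\square$

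\begin{rem}
Two refinements are not claimed here. For unbounded leaves, we do not know whether $g'$ can be chosen complete. We also do not know whether the transverse metric can be kept exactly unchanged near the singular leaves, where our construction replaces it by that of the model \eqref{model}.
\end{rem}

\end{document}
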